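\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand\ba{{\mathbb A}}
\newcommand\be{{\mathbb E}}
\newcommand\bc{{\mathbb C}}
\newcommand\bh{{\mathbb H}}
\newcommand\bq{{\mathbb Q}}
\newcommand\bp{{\mathbb P}}
\newcommand\bz{{\mathbb Z}}
\newcommand\cc{{\mathcal C}}
\newcommand\mm{{\mathscr M}}
\newcommand\ab{{\mathrm{ab}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thm0}{Theorem}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Uniformization and conjugate plane curves]
{Modular uniformization and topology of conjugate plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Artal, Carmona and Cogolludo
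that two plane curves of degree $12$, conjugate over $\bq(\sqrt2)$,
have different embeddings in the projective plane. We show that the
fundamental group of the complement determines the cross-ratio of four
lines of the curve, and that this cross-ratio is irrational. Hence even
the two groups are not isomorphic. No monodromy has to be computed.
\end{abstract}

\maketitle

Let $\cc\subset\bp^2$ be a complex curve defined over a number field.
Its \emph{conjugates} are the curves obtained by changing the embedding
of that field in $\bc$. They have the same degree and the same types of
singularities as $\cc$, but they need not be embedded in $\bp^2$ in the
same way. The aim of this paper is to give a short proof of this fact
for the example in which it was first established explicitly.

Conjugate varieties with different topology were discovered by Serre
\cite{serre}. The example of plane curves is due to Artal, Carmona and
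Cogolludo \cite{acc}. Later, Shimada \cite{shimada} found examples of
degree $6$ by means of lattices. Artal, Cogolludo, Guerville-Ball\'e and
Marco \cite{acgm} found, with the help of a computer, conjugate line
arrangements whose complements have non-isomorphic fundamental groups.

\medbreak
The curves of \cite{acc} are built from sextics. Let $\mm$ be the set of
projective equivalence classes of plane sextics with exactly five
singular points, of types $\be_6$, $\ba_7$, $\ba_3$, $\ba_2$, $\ba_1$.
The following result is stated in \cite{acc} with an indication of
proof. We include a complete one.

\begin{thm0}\label{moduli}
The set $\mm$ consists of two classes. They are represented by two
sextics $\cc_1,\cc_2$ which are defined over $\bq(\sqrt2)$ and are
conjugate to each other.
\end{thm0}

For such a sextic $\cc$, let $\tilde\cc$ be the union of $\cc$ with six
lines through its $\be_6$ point: the tangent at that point, the four
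lines through the other singular points, and the one remaining line
tangent to $\cc$. The main theorem of \cite{acc}, Theorem~2 there,
asserts that no orientation-preserving homeomorphism of $\bp^2$ takes
$\tilde\cc_1$ to $\tilde\cc_2$. We prove it in the following stronger
form, which to our knowledge is new (compare the introduction of
\cite{acgm}).

\begin{thm0}\label{conj}
The groups $\pi_1(\bp^2\setminus\tilde\cc_1)$ and
$\pi_1(\bp^2\setminus\tilde\cc_2)$ are not isomorphic. In particular,
the pairs $(\bp^2,\tilde\cc_1)$ and $(\bp^2,\tilde\cc_2)$ are not
homeomorphic.
\end{thm0}

The proof in \cite{acc} has three parts. A general theorem shows that
the topology of the pair determines a braid monodromy. The two braid
monodromies are then read from real pictures. Finally, a computer
separates their Hurwitz orbits, of size $15360$, in $SL(2;\bz/32\bz)$.
The closest work to ours is that of Degtyarev \cite{deg-hurwitz}, who
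removed the computer from the last part. He identifies the image of the
monodromy in the modular group with the stabilizer of a ribbon graph,
the skeleton of the curve, and compares skeletons; those of the sextics
in question are determined in \cite{deg-e6}. This shows that the braid
monodromies are not equivalent, and the theorem on pairs follows by the
first part of \cite{acc}.

\smallbreak
We take from Degtyarev the idea of using this subgroup $\Gamma$ of the
modular group as the invariant. The proof becomes simpler for two
reasons. First, $\Gamma$ can be read directly from the abstract
fundamental group of the complement. Thus braid monodromy, the theorem
on its topological invariance and the discussion of orientations are
not needed. Second, neither $\Gamma$ nor a skeleton has to be found.
The quotient of the upper half-plane by $\Gamma$ is the pencil of lines
through the $\be_6$ point with the six special lines removed, so it is
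enough to compare one cross-ratio. This uniformization comes from a
classical Riemann--Hurwitz count, used by Beauville \cite{beauville} and
Nori \cite{nori} to recognize Shioda's elliptic modular surfaces
\cite{shioda}. We give the argument in full. Only textbook facts on free
groups, plane curves and elliptic curves are assumed.

\smallbreak
Notation is fixed in \S\ref{sec-set}. The group $\Gamma$ is recovered
from the fundamental group in \S\ref{sec-group}, and the six lines are
recovered from $\Gamma$ in \S\ref{sec-unif}. In \S\ref{sec-curves} we
find the sextics and prove both theorems. The Appendix, which is not
used in these proofs, contains a short proof of the general theorem of
\cite{acc} on the invariance of braid monodromy.

\section{Setting and notation}\label{sec-set}

Let $f(x,y)$ be a reduced polynomial, monic of degree $d$ in $y$. Let
$r$ be the number of distinct roots of its discriminant with respect to
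$y$, let $B\subset\bc$ be the complement of these roots, and put
\[
U:=\{(x,y)\in B\times\bc \mid f(x,y)\neq0\},\qquad G:=\pi_1(U).
\]
In the terminology of \cite{acc}, $\bc^2\setminus U$ is the
\emph{fibered curve} of $f$. The projection $U\to B$ is a locally
trivial fibration and $\pi_2(B)=0$. Hence there is an exact sequence
\begin{equation}\label{exact}
1\longrightarrow H\longrightarrow G\longrightarrow\pi_1(B)
\longrightarrow1,
\end{equation}
where $H$ is the fundamental group of the fiber over a base point
$*\in B$. This fiber is a sphere with $d+1$ punctures. The groups $H$
and $\pi_1(B)$ are free of ranks $d$ and $r$. A \emph{meridian} of a
puncture is an element freely homotopic to a small positive loop about
it. Conjugation by $G$ preserves the set of meridians in $H$, because up
to inner automorphisms it is induced by the monodromy homeomorphisms of
the fiber.

\smallbreak
Except in the Appendix, we take $d=3$. For $x\in B$, let $E_x$ be the
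compact elliptic curve given by $w^2=f(x,y)$. The monodromy of this
family on $H_1(E_*;\bz)$, written in an oriented basis and taken up to
sign, is a homomorphism $\rho:\pi_1(B)\to PSL(2;\bz)$.

\begin{dfn}
The \emph{monodromy group} $\Gamma$ of $f$ is the image of $\rho$.
\end{dfn}

We recall some classical facts, see \cite[Chapter VII]{serre-course} and
\cite[\S7]{kodaira}. Let $\bh$ be the upper half-plane. Klein's function
$J:\bh\to\bc$ is the quotient map by $PSL(2;\bz)$. Its local degree is
$3$ over $0$, $2$ over $1$, and $1$ elsewhere. The action extends to
$PGL(2;\bz)$ by adding the reflection $\zeta\mapsto-\bar\zeta$, and
$J(-\bar\zeta)=\overline{J(\zeta)}$. The $J$-invariant of the curve
$w^2=y^3+py+q$ is $4p^3/(4p^3+27q^2)$. We write $j(x)$ for the
$J$-invariant of $E_x$.

Let $\varpi:\tilde B\to B$ be the universal covering. The ratio of the
two periods of $dy/w$ is a holomorphic map $\tau:\tilde B\to\bh$ such
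that
\begin{equation}\label{period}
J\circ\tau=j\circ\varpi,\qquad
\tau\circ\mu=\rho(\mu)\circ\tau\quad\text{for all }\mu\in\pi_1(B).
\end{equation}

\section{Fundamental group and monodromy group}\label{sec-group}

We use Schreier's theorem \cite[Chapter I, \S3]{ls}: in a free group of
rank $r$, a non-trivial finitely generated normal subgroup has finite
index $n$, and its rank is $1+n(r-1)$. Recognizing a fiber in this way
is a familiar device for surface bundles, cf.\ \cite{johnson}.

\begin{prop}\label{group}
Among the cubics $f$ with $r\geq4$ and $\Gamma$ infinite, the
isomorphism class of $G$ determines $\Gamma$ up to conjugation in
$PGL(2;\bz)$.
\end{prop}

\begin{proof}
If a normal subgroup of $G$ can be generated by three elements, then its
image in $\pi_1(B)$ is trivial, by Schreier's theorem and $r\geq4$. So
$H$ is the largest such subgroup, and it is determined by $G$.

Consider the subgroups $K\subset H$ of index two which are normal in
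$G$, together with the action of $G$ by conjugation on their
abelianizations $K^{\ab}$. Each $K$ is the fundamental group of a double
covering of the fiber, branched at two or at all four of the punctures.
The small loops about the punctures of the covering are given by the
meridians which lie in $K$ and the squares of those which do not. Their
classes form a finite $G$-invariant subset $S\subset K^{\ab}$.

If there are two branch points, the covering has genus zero. Then $S$
generates $K^{\ab}$, so $G$ acts on $K^{\ab}$ through a finite group.

Exactly one double covering has four branch points, namely $E_*$ minus
its four ramification points. Its group is $K=H\cap G_0$, where
$G_0\subset G$ is the group of the double covering $w^2=f(x,y)$ of $U$.
Thus $K$ is normal in $G$, and $G=G_0H$. The kernel of the surjection
$K^{\ab}\to H_1(E_*;\bz)$ is generated by $S$. The elements of
$H\setminus K$ act as the involution $w\mapsto-w$, which fixes each
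element of $S$ and is $-1$ on $H_1(E_*;\bz)$. So the kernel is precisely
the subgroup $(K^{\ab})^H$ of $H$-invariants, and
\begin{equation}\label{lattice}
K^{\ab}/(K^{\ab})^H=H_1(E_*;\bz)\cong\bz^2 .
\end{equation}
On this lattice $H$ acts by $\pm1$ and $G_0$ acts by the monodromy of
the family $E_x$. Hence the image of $G$ in $PGL(2;\bz)$ is $\Gamma$.

Since $\Gamma$ is infinite, this last $K$ is the only one for which $G$
acts on $K^{\ab}$ through an infinite group. So $G$ determines $K$, and
with it the lattice \eqref{lattice} and the action on it.
\end{proof}

\section{Uniformization of the base}\label{sec-unif}

\begin{dfn}
We call $f$ \emph{admissible} if
\[
f=y\bigl((y-P)^2-D\bigr)=y(y^2-2Py+R),\qquad P,D,R\in\bc[x],
\]
where $\deg P=4$, $\deg R=5$, the polynomials $D=P^2-R$ and $R$ are
coprime, and $DR$ has exactly five distinct roots.
\end{dfn}

The discriminant of an admissible cubic is $4DR^2$, so $r=5$. The
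formula for the $J$-invariant gives
\begin{equation}\label{jinv}
j=\frac{(P^2+3D)^3}{27DR^2},\qquad
j-1=\frac{\bigl(P(P^2-9D)\bigr)^2}{27DR^2}.
\end{equation}
The polynomial $P^2+3D=R+4D$ has degree $8$ and is prime to $DR$. Hence
$j$ has degree $24$ and six poles: the roots of $DR^2$, with their
multiplicities as orders, and $\infty$, with order $24-18=6$.

\begin{prop}\label{unif}
If $f$ is admissible, then $\tau$ induces an isomorphism
$B\to\Gamma\backslash\bh$ which identifies $j$ with $J$. Moreover,
$\Gamma\cong\pi_1(B)$ is infinite.
\end{prop}

\begin{proof}
By \eqref{jinv}, the local degrees of $j$ are multiples of $3$ over $0$
and multiples of $2$ over $1$. The total ramification of $j$ over $0$,
$1$ and $\infty$ is therefore at least
\[
(24-8)+(24-12)+(24-6)=46=2\cdot24-2 .
\]
By the Riemann--Hurwitz formula, equality holds and there is no other
ramification. So the proper map $j:B\to\bc$ has local degree $3$ over
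$0$, $2$ over $1$ and $1$ elsewhere, just as $J$ does.

Let $\Delta$ be a small disk about any point of $\bc$, and let $n$ be
this common local degree over its center. Every component of
$(j\circ\varpi)^{-1}(\Delta)$ and every component of $J^{-1}(\Delta)$ is
a disk, mapped onto $\Delta$ by $\zeta\mapsto\zeta^n$ in a suitable
coordinate. By \eqref{period}, $\tau$ sends each disk of the first kind
to a disk of the second kind with $\tau(\zeta)^n=\zeta^n$, that is, by a
rotation. Thus $\tau$ is a covering map. As $\bh$ is simply connected,
$\tau$ is an isomorphism. Both assertions now follow from
\eqref{period}.
\end{proof}

\begin{cor}\label{rigid}
Let $f_1,f_2$ be admissible cubics with isomorphic groups $G_1,G_2$.
Then there is a holomorphic or antiholomorphic automorphism $m$ of
$\bp^1$ which takes each pole of $j_1$ to a pole of $j_2$ of the same
order.
\end{cor}

\begin{proof}
By Propositions \ref{group} and \ref{unif}, we have
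$\Gamma_2=g\Gamma_1g^{-1}$ for some $g\in PGL(2;\bz)$, and $g$ induces a
bijection
\[
m:B_1=\Gamma_1\backslash\bh\longrightarrow\Gamma_2\backslash\bh=B_2 .
\]
Either $m$ is holomorphic and $j_2\circ m=j_1$, or it is antiholomorphic
and $j_2\circ m=\overline{j_1}$. In both cases it extends over the
punctures to $\bp^1$.
\end{proof}

\section{Equations of the curves in $\mm$}\label{sec-curves}

\begin{proof}[Proof of Theorem \ref{moduli}]
Let $\cc$ be a sextic with the given singularities. Their
$\delta$-invariants add up to $3+4+2+1+1>10$, so $\cc$ is reducible. The
$\be_6$ point $O$ is unibranch and lies on a component $Q$ of degree at
least $4$. If $Q$ were a quartic, it would have no other singular point,
and the cusp $\ba_2$ would belong to the residual conic, which is
impossible. So $\cc$ consists of a quintic $Q$ and a line $L$. The two
branches at $\ba_7,\ba_3,\ba_1$ have intersection numbers $4,2,1$. Since
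$Q\cdot L=5$, the line meets $Q$ exactly at $\ba_7$ and $\ba_1$. Hence
$Q$ has singularities $\be_6,\ba_3,\ba_2$, and it is rational.

Choose coordinates $[x:y:z]$ in which $O=[0:1:0]$, the tangent at $O$ is
the line at infinity $z=0$, and $L=\{y=0\}$. The line at infinity meets
$Q$ with multiplicity $4$ at $O$ and transversally at one other point.
On the normalization of $Q$, the affine coordinate $x$ has simple poles
at these two points. So it has degree two, and it ramifies at the cusp.
There is a unique parameter $t$ on $Q$ for which $x$ is an even
function, the cusp is $t=\infty$, and $O$ is $t=1$. Let $t=-a$ and
$t=-c$ be the points $\ba_7$ and $\ba_1$; note that $a\neq-1$. After an
affine change of $x$ and a rescaling of $y$,
\[
x=\frac1{1-t^2},\qquad
y=\frac{(t+a)^4(t+c)}{(t-1)^4(t+1)} .
\]
Put $s:=t^2=(x-1)/x$, and split $y/x^4$ into even and odd parts:
\[
(t+a)^4(t+1)^3(t+c)=u(s)+t\,v(s),\qquad \deg u=4,\quad \deg v\leq3 .
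\]
Then $Q$ has equation $(y-P)^2=D$, where $P=x^4u(s)$ and
\begin{equation}\label{DR}
\begin{aligned}
D&=x(x-1)\bigl(x^3v(s)\bigr)^2,\\
R=P^2-D&=\bigl(1-(1-a^2)x\bigr)^4\bigl(1-(1-c^2)x\bigr)
\end{aligned}
\end{equation}
are polynomials in $x$. The affine singular points of $Q$ correspond to
the multiple roots of $D$, a root of multiplicity $k+1$ giving a point
of type $\ba_k$.

Because of the cusp at $x=0$, the coefficient $4a+3+c$ of $s^3$ in $v$
vanishes. Thus $c=-4a-3$ and
\[
(t+1)^3(t+c)=t^4-4at^3-(12a+6)t^2-(12a+8)t-(4a+3).
\]
Multiplying by $(t+a)^4$, we find
\[
v(s)=-4(a+1)^2\bigl[(5a+2)s^2+a(a^2+10a+3)s+3a^3\bigr].
\]
The roots $0$ and $1$ of $D$ have odd multiplicity, so the point $\ba_3$
comes from a double root $s\neq0$ of $v$. This excludes $a=0$. The
discriminant of the bracket is $a^2(a+1)^2(a^2+18a+9)$, and therefore
\[
a^2+18a+9=0,\qquad a=-9\pm6\sqrt2 .
\]

Conversely, take either value of $a$, put $c=-4a-3$, and define $P,D,R$
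as above. The double root $s_3$ of $v$ and the numbers $s_7:=a^2$,
$s_1:=c^2$ are
\[
s_3=\frac{6a+9}7,\qquad s_7=-18a-9,\qquad s_1=-264a-135 .
\]
They are irrational and pairwise distinct, and hence so are the numbers
$x_k:=1/(1-s_k)$. By \eqref{DR}, up to non-zero constant factors,
\begin{equation}\label{roots}
D=x^3(x-1)(x-x_3)^4,\qquad R=(x-x_7)^4(x-x_1).
\end{equation}
So $\deg P=4$, and $f=y(y^2-2Py+R)$ is admissible. The sextic $f=0$ has
affine singular points $\ba_2,\ba_3,\ba_7,\ba_1$, lying over
$0,x_3,x_7,x_1$. Its local equation at $O$ is $z^3-2P(x,z)+R(x,z)=0$,
with $P$ and $R$ homogenized. This is an $\be_6$ point, since $x^4$
occurs in $P$. The sextic meets the line at infinity transversally at
two more points, so it has no further singularities.

We obtain two conjugate sextics $\cc_1,\cc_2$ over $\bq(\sqrt2)$. They
are not projectively equivalent, because the curve determines the
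parameter $t$ and hence the number $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conj}]
In the above coordinates, the six special lines through $O$ are the line
at infinity and the vertical lines over the roots of $DR$. So
$\bp^2\setminus\tilde\cc_i$ is the space $U$ of an admissible cubic. By
\eqref{jinv} and \eqref{roots}, the poles of $j$ are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
pole & $1$ & $x_1$ & $0$ & $x_3$ & $\infty$ & $x_7$\\ \hline
order & $1$ & $2$ & $3$ & $4$ & $6$ & $8$\\ \hline
\end{tabular}
\end{center}
Suppose that the two groups are isomorphic. The map $m$ of
Corollary~\ref{rigid} fixes $0$, $1$ and $\infty$, so it is the identity
or complex conjugation. Therefore the real number
\[
x_7=\frac1{18a+10}
\]
is the same for $a=-9+6\sqrt2$ and for $a=-9-6\sqrt2$. This is a
contradiction.
\end{proof}

\begin{obs}
The sextic with parameter $\beta=\pm\sqrt2$ in \cite[\S6]{acc} is ours
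with $a=-9-6\beta$. Equivalent braid monodromies define isomorphic
extensions \eqref{exact}. So Theorem~\ref{conj} also implies the
non-equivalence of braid monodromies proved in \cite{acc} and
\cite{deg-hurwitz}.
\end{obs}

\appendix
\section{Invariance of braid monodromy}

Here $d\geq1$ is arbitrary, $\cc=\{f=0\}\subset\bc^2$, and
$\cc^\varphi=\bc^2\setminus U$. Take a base point $(x_0,y_0)$ with
$y_0\gg x_0\gg0$. Let $\gamma\in H$ and $\delta\in\pi_1(B)$ be the
classes of the circles $|y|=y_0$ and $|x|=x_0$. A \emph{geometric basis}
of $H$, or of $\pi_1(B)$, is an ordered basis of meridians of the finite
punctures whose product is $\gamma$, or $\delta$. The disk
$\{|x|\leq x_0,\ y=y_0\}$ misses $\cc$ and defines a section
$\sigma:\pi_1(B)\to G$. Written in geometric bases, the action of
$\sigma(\pi_1(B))$ on $H$ by conjugation is an $r$-tuple of braids. This
tuple, up to changes of geometric bases, is the \emph{braid monodromy}
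of $\cc$.

The next theorem is the one proved in \cite[\S3]{acc}. We keep the
outline of that proof, but replace its adapted polydisks and liftings by
an algebraic description of $\sigma$.

\begin{thm}\label{top}
Let $\cc_1,\cc_2$ be any two such affine curves. Let $\Phi$ be a
homeomorphism of $\bc^2$ which extends to $\bp^2$, maps $\cc_1$ onto
$\cc_2$ and $\cc_1^\varphi$ onto $\cc_2^\varphi$, and respects the
orientations of $\bc^2$ and of the curves $\cc_i$. Then $\cc_1$ and
$\cc_2$ have the same braid monodromy.
\end{thm}

\begin{proof}
Let $\ell:G\to\bz$ be the linking number with $\cc$. We claim that
\emph{$\sigma(\mu)$ is the only lift of $\mu$ which commutes with
$\gamma$ and lies in $\ker\ell$}. It has both properties, because the
solid torus $\{|x|\leq x_0,\ |y|=y_0\}$ misses $\cc$. It is unique,
because the centralizer of the primitive element $\gamma$ in the free
group $H$ is $\langle\gamma\rangle$, and $\ell(\gamma)=d\neq0$.

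The isomorphism $\Phi_*:G_1\to G_2$ is defined up to conjugation. It
takes the meridians of $\cc_1$, which are the meridians of the finite
punctures in $H_1$, to those of $\cc_2$. It takes meridians of vertical
lines to such meridians or their inverses. Hence it respects $H$ and
$\ell$, and induces an isomorphism $\phi:\pi_1(B_1)\to\pi_1(B_2)$. In
particular $d$ and $r$ agree, and we may assume $r>0$.

Let $L$ be a vertical line of $\cc_1^\varphi$, with
$\Phi(L)=\{x=\xi\}$. Take a very large circle in $L$ and push it to a
very close fiber. The resulting loop is freely homotopic to $\gamma_1$
and bounds a disk disjoint from $L$. Its image lies in a region
$\{0<|x-\xi|<\varepsilon,\ |y|>M\}\subset U_2$. Along the image, $x-\xi$
has winding number $0$, and $y$ has winding number $\pm1$ according as
$\Phi|_L$ preserves or reverses orientation. So $\Phi_*\gamma_1$ is
conjugate to $\gamma_2^{\pm1}$, and applying $\ell$ shows that the sign
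is $+$. Thus $\phi$ takes meridians of the finite punctures to
meridians. We may assume that $\Phi_*\gamma_1=\gamma_2$, and then
$\Phi_*\circ\sigma_1=\sigma_2\circ\phi$ by the claim.

A meridian of the line at infinity projects to a conjugate of
$\delta^{-1}$. Since $\Phi$ extends to $\bp^2$, the element
$\phi(\delta_1)$ is conjugate to $\delta_2^{\pm1}$, and abelianizing
shows that the sign is $+$. After a further conjugation by an element of
$\sigma_2(\pi_1(B_2))$, which fixes $\gamma_2$, we have
$\phi(\delta_1)=\delta_2$. Now $\Phi_*$ and $\phi$ take geometric bases
to geometric bases and commute with the sections. The two tuples of
braids are therefore equal.
\end{proof}

\begin{obs}
The conditions that $\Phi$ map $\cc_1$ onto $\cc_2$ and respect their
orientations are left implicit in the statement in \cite{acc}, but are
used in its proof. The first cannot be dropped. Indeed, exchanging $x$
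and $y$ identifies the fibered curves of $y(y^2-x^3)$ and $y(y^3-x^2)$,
for which $d=3$ and $d=4$.
\end{obs}

\end{document}
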